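\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Surface diffusion with elasticity: a short proof]{A short proof of existence and stability for the planar surface diffusion flow with elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Fusco, Julin and Morini on anisotropic surface diffusion with elasticity in the plane: short-time existence, uniqueness and smoothness for initial sets of class $H^3$, and exponential stability of strictly stable stationary sets. The only input from the theory of partial differential equations is the $L^2$ theory of linear elasticity in one fixed domain.
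\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A void in a stressed solid changes shape as atoms migrate along its boundary. Surface tension tends to smooth the boundary, while roughening it may release elastic energy. In two dimensions this competition is modelled by the free energy
\begin{equation}\label{energy}
J(F)=\int_{\pa F}\varphi(\nu_F)\,d\Ha^1+\int_{\Om\setminus F}Q(E(u_F))\,dx,
\end{equation}
see \cite{SMV}. Here $F$ is the void, $\Om\setminus F$ the solid, $\varphi$ a smooth elliptic anisotropy, and $Q(E(u_F))$ the energy density of the elastic equilibrium. The boundary moves with outer normal velocity
\begin{equation}\label{flow}
V_t=\pa_{\sigma\sigma}R_{F_t}\quad\text{on }\pa F_t,\qquad R_F:=g(\nu_F)\kappa_F-Q(E(u_F)),
\end{equation}
where $\sigma$ is arclength and $g(\nu_F)\kappa_F$ is the anisotropic curvature. Like ordinary surface diffusion \cite{CT}, this is formally a gradient flow for a metric of $H^{-1}$ type.

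For isotropic surface diffusion without elasticity, existence and the stability of circles and spheres were proved in \cite{EG,EMS}. Elasticity was included in \cite{FFLM}, together with a sixth order regularization. Equation \eqref{flow} itself was first solved by Fusco, Julin and Morini \cite{FJM}. They replace the elastic term by a given forcing, estimate the forced flow through an identity for the time derivative of $\int(\pa_\sigma R)^2$, and find the right forcing as a fixed point. Following \cite{AFJM}, they use the same identity to show that strictly stable stationary sets are exponentially stable. Their paper \cite{FJM3} carries this strategy to the isotropic flow in three dimensions. More recently, Kubin \cite{K} constructed solutions of \eqref{flow} from $C^5$ initial sets by minimizing movements.

Our purpose is to give a simpler proof of the main results of \cite{FJM}, in their full generality. Theorem~\ref{th:existence} contains the existence, uniqueness and regularity theorems of that paper, and Theorem~\ref{th:stability} contains its stability theorem. No result of \cite{FJM} is used in the proofs.

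Let us describe the argument. We represent $\pa F_t$ by the density $v_t$ of the area between it and a smooth reference curve $\pa G$, so that \eqref{flow} becomes $\dot v+\A(v)=0$. There are three points.
\begin{enumerate}
\item Near $v=0$ the elastic term is a smooth map from $H^2$ to $L^2$ with compact derivative. This follows from a Neumann series. Thus $\A$ is smooth from $H^2$ to $H^{-2}$ and $D\A$ satisfies G\aa rding's inequality, which gives uniqueness.
\item Shifting the parameter does not change a curve. Differentiating this fact $k$ times gives $\A(v)^{(k)}=D\A(v)v^{(k)}$ up to lower order terms. So the same G\aa rding inequality yields the energy estimates of every order, and truncation of Fourier series produces a smooth solution.
\item If $G$ is strictly stable, then near $G$ the flow is a strict contraction, in a norm equivalent to that of $L^2$, among curves enclosing the same areas. Comparing a solution with its time translates gives exponential convergence.
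\end{enumerate}
In this way we do without the forced flow and its existence theory, the geometric energy identities, the Schauder estimates and the fixed point argument for the forcing. The second variation is needed only at $G$, and no parabolic theory is quoted.

The method in (2) is not new. G\"unther and Prokert \cite{GP} combined analytic dependence on the domain with invariance properties to treat capillary Stokes flow in Sobolev spaces of high order. Prokert \cite{P} made this a general scheme, based on a chain rule and Galerkin approximation, for surfaces diffeomorphic to a sphere. Related uses of invariance are found in \cite{An,Br}. The area variable also appears in \cite{CFJK}, and testing the linearized equation in $H^{-1}$ is standard, see \cite{GIK}. What we add is Lemma~\ref{lm:elastic}, which starts the scheme at the level of $H^2$ and so reaches $H^3$ data, and the contraction argument for \eqref{flow} in (3).

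Section~\ref{sec:prelim} fixes the setting and treats the elastic term. Existence and regularity are proved in Section~\ref{sec:existence}, and stability in Section~\ref{sec:stability}. We do not discuss the variant for periodic graphs outlined in \cite[Section~5]{FJM}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Geometric preliminaries and notation}
Let $\Om\subset\R^2$ be a bounded Lipschitz open set and $G\subset\subset\Om$ a smooth open set. For a set $F$, we write $\nu_F$ for the outer normal, $\tau_F=\nu_F^\perp$ for its counterclockwise rotation by $\pi/2$, and $\pa_\sigma$ for the derivative along $\tau_F$. The curvature is given by $\pa_\sigma\nu_F=\kappa_F\tau_F$. The letters $c,C$ denote positive constants that may vary between occurrences.

We parametrize $\pa G$ by arclength, $\gamma_G:\Gamma\to\pa G$ with $\gamma_G'=\tau_G$, where $\Gamma$ is the disjoint union of circles $\Gamma_i=\R/\ell_i\Z$, $i=1,\dots,m$. Functions on $\pa G$ are regarded as functions of $s\in\Gamma$. We write $f'$ and $f^{(k)}$ for derivatives in $s$, $\dot f$ for the time derivative, $f_t$ for the value at time $t$, and $S_af:=f(\cdot+a)$ for the shift by $a\in\R$.

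The norm of $H^k:=H^k(\Gamma)$ is $\|\cdot\|_k$. For $k\ge1$ we take $\|f\|_k^2=\|f\|_0^2+\|f^{(k)}\|_0^2$, and $H^{-k}$ is the dual space. Both the $L^2$ product and the duality are written $\la\cdot,\cdot\ra$. H\"older's inequality for Fourier coefficients gives
\begin{equation}\label{inter}
\|f\|_j\le C\|f\|_i^{\frac{k-j}{k-i}}\|f\|_k^{\frac{j-i}{k-i}}\qquad(i\le j\le k,\ i<k).
\end{equation}
For $k\ge1$ the space $H^k$ is an algebra. If $\Theta$ is a smooth function, then $f\mapsto\Theta(\cdot,f)$ is a smooth map in $H^k$, and $\|\Theta(\cdot,f)\|_k\le C(1+\|f\|_k)$ as long as the graph of $f$ stays in a fixed compact subset of the domain of $\Theta$. Smooth always means $C^\infty$, in the Fr\'echet sense for maps between Banach spaces.

Choose $\bar\eta>0$ so that $(s,h)\mapsto\gamma_G(s)+h\nu_G(s)$ is a diffeomorphism of $\Gamma\times[-\bar\eta,\bar\eta]$ onto the closure of an open set $\mathcal N\subset\subset\Om$, and let $\pi:\mathcal N\to\Gamma$ be the coordinate $s$. A set $F$ has \emph{height} $h:\Gamma\to(-\bar\eta,\bar\eta)$ if $F\Delta G\subset\mathcal N$ and $\gamma_G+h\nu_G$ parametrizes $\pa F$. In this case $F_i$ denotes the bounded region enclosed by the image of $\Gamma_i$. As in \cite{FJM}, $\mathfrak h^{2,\alpha}_M(G)$ consists of the sets whose height satisfies $\|h\|_{L^\infty}\le\bar\eta/2$ and $\|h\|_{C^{2,\alpha}}\le M$.

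The area element in $\mathcal N$ is $(1+\kappa_Gh)\,ds\,dh$. We therefore replace $h$ by the coordinate
\[
v:=h+\tfrac12\kappa_Gh^2,\qquad\text{and put}\quad\Psi(s,v):=\gamma_G(s)+h\nu_G(s).
\]
If $\pa F$ is parametrized by $\gamma^v:=\Psi(\cdot,v(\cdot))$, then
\begin{equation}\label{area}
|F\Delta G|=\int_\Gamma|v|\,ds,\qquad |F_i|-|G_i|=\pm\int_{\Gamma_i}v\,ds,
\end{equation}
with a sign depending only on $i$. We denote by $\tilde H^k$ the functions in $H^k$ with zero mean on every $\Gamma_i$. Finally, $(\gamma^v)'=(1+\kappa_Gh)\tau_G+h'\nu_G$, so the normal velocity of a moving curve is
\begin{equation}\label{velocity}
V=\frac{(1+\kappa_Gh)\dot h}{|(\gamma^v)'|}=\frac{\dot v}{|(\gamma^v)'|}.
\end{equation}

\subsection{The energy functional}
The anisotropy $\varphi\in C^\infty(\R^2\setminus\{0\})$ is positive and positively one-homogeneous, with
\[
g(\nu):=D^2\varphi(\nu)\nu^\perp\cdot\nu^\perp\ge c_0>0\qquad\text{for }|\nu|=1.
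\]
The elasticity tensor $\C$ is symmetric and positive definite on symmetric matrices, and $Q(A)=\frac12\C A:A$. We extend $\C$ by zero to skew matrices, so that $\C E(u)=\C\nabla u$, where $E(u)$ is the symmetric part of $\nabla u$. Given a relatively open set $\pa_D\Om\subset\pa\Om$ and $w_0\in H^{1/2}(\pa\Om;\R^2)$, the equilibrium $u_F$ is the $H^1$ solution of
\[
\begin{cases}
\Div\C E(u_F)=0&\text{in }\Om\setminus\overline F,\\
\C E(u_F)\nu=0&\text{on }\pa F\cup(\pa\Om\setminus\pa_D\Om),\\
u_F=w_0&\text{on }\pa_D\Om.
\end{cases}
\]
On a component of $\Om\setminus\overline F$ whose boundary misses $\pa_D\Om$ the strain vanishes, and there we set $u_F=0$.

Let $\Om_G:=\Om\setminus\overline G$ and $U:=\Om_G\cap\mathcal N$. Let $\V$ be the space of fields in $H^1(\Om_G;\R^2)$ that vanish on $\pa_D\Om$ and on the components just described. We use the following classical consequences of Korn's inequality and of local $L^2$ regularity for the traction problem, see \cite[Chapters~4 and~10]{McL}. First, $u_G\in C^\infty(\overline U)$. Second, for every $f\in H^1(\Om_G;\R^{2\times2})$ there is a unique $w\in\V$ with
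\begin{equation}\label{linear}
\int_{\Om_G}\C\nabla w:\nabla\zeta\,dx=\int_{\Om_G}f:\nabla\zeta\,dx\qquad\text{for all }\zeta\in\V,
\end{equation}
and $\|w\|_{H^1(\Om_G)}+\|w\|_{H^2(U)}\le C\|f\|_{H^1(\Om_G)}$. In particular $\mathcal Tf:=\nabla w|_U$ defines a bounded operator from $H^1(\Om_G)$ to $H^1(U)$.

The next definition is that of \cite{FJM}. It expresses the vanishing of the first variation of \eqref{energy} and the positivity of the second, under variations preserving every $|F_i|$; see also \cite{CJP,FM}.

\begin{definition}
A set $F$ of class $C^2$ is \emph{stationary} if $R_F$ is constant on each component of $\pa F$. The set $G$ is \emph{strictly stable} if it is stationary and
\[
\pa^2J(G)[\psi]:=\int_\Gamma\Big[g(\nu_G)\big((\psi')^2-\kappa_G^2\psi^2\big)-\pa_{\nu_G}\big(Q(E(u_G))\big)\psi^2\Big]ds-2\int_{\Om_G}Q(E(u_\psi))\,dx
\]
is positive for all $\psi\in\tilde H^1\setminus\{0\}$. Here $u_\psi\in\V$ is determined by\footnote{The tensor $\C$ on the right is omitted by a misprint in Section~2 of the arXiv version of \cite{FJM}; compare Section~3 there, or \cite{FJM3}.}
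\begin{equation}\label{upsi}
\int_{\Om_G}\C\nabla u_\psi:\nabla\zeta\,dx=-\int_{\Gamma}\Div_\tau(\psi\,\C E(u_G))\cdot\zeta\,ds\qquad\text{for all }\zeta\in\V,
\end{equation}
where $\Div_\tau A:=A'\tau_G$.
\end{definition}

We now let the boundary vary. Fix $\chi\in C^\infty_c(\mathcal N)$ with $\chi=1$ near $\pa G$. If $\gamma$ is close to $\gamma_G$ in $H^2(\Gamma;\R^2)$, and hence in $C^1$, then
\[
\Phi_\gamma:=\mathrm{Id}+\chi\,(\gamma-\gamma_G)\circ\pi
\]
is a $C^1$-diffeomorphism of $\Om$, and $\gamma$ parametrizes the boundary of $F=\Phi_\gamma(G)$. Put
\[
\hat u_\gamma:=u_F\circ\Phi_\gamma,\qquad q[\gamma]:=Q(E(u_F))\circ\gamma .
\]
The following lemma is the only regularity statement for the elastic term that we need.

\begin{lemma}\label{lm:elastic}
On a neighborhood of $\gamma_G$ in $H^2(\Gamma;\R^2)$, the maps $\gamma\mapsto\hat u_\gamma\in H^1(\Om_G)\cap H^2(U)$ and $\gamma\mapsto q[\gamma]\in L^2(\Gamma)$ are well defined and smooth. The operator $Dq[\gamma_G]:H^2\to L^2$ is compact.
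\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Banach algebra of those $b\in L^\infty(U)$ for which $w\mapsto bw$ is bounded on $H^1(U)$, normed by the sum of the $L^\infty$ norm and the operator norm. It contains $C^\infty(\overline U)$. Moreover $\|f\circ\pi\|_{\mathcal M}\le C\|f\|_1$. Indeed $\|f\|_{L^\infty}\le C\|f\|_1$, and the embedding $H^1\subset L^\infty$ on each curve $\{h=\text{const}\}$ gives
\[
\int_0^{\bar\eta}\!\!\int_\Gamma f'(s)^2w(s,h)^2\,ds\,dh\le\|f'\|_0^2\int_0^{\bar\eta}\sup_sw(s,h)^2\,dh\le C\|f\|_1^2\|w\|^2_{H^1(U)}.
\]
Hence $P:=\nabla\Phi_\gamma\in\mathcal M^{2\times2}$ is a continuous affine function of $\gamma\in H^2$, equal to the identity at $\gamma_G$. Near $\gamma_G$, both $P^{-1}$ and $\det P$ are therefore smooth functions of $\gamma$ with entries in $\mathcal M$.

By a change of variables, $\hat u_\gamma$ is the unique $\hat u\in u_G+\V$ such that
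\begin{equation}\label{pullback}
\int_{\Om_G}\C\nabla(\hat u-u_G):\nabla\zeta\,dx=\int_{\Om_G}\mathbb B_\gamma\nabla\hat u:\nabla\zeta\,dx\qquad\text{for all }\zeta\in\V,
\end{equation}
where $\mathbb B_\gamma A:=\C A-(\det P)\,\C(AP^{-1})P^{-T}$. The coefficients of $\mathbb B_\gamma$ vanish outside the support of $\chi$. Extending by zero, we may thus view $\mathbb B_\gamma$ as a bounded operator from $H^1(U)$ to $H^1(\Om_G)$. It depends smoothly on $\gamma$ and vanishes at $\gamma_G$, so
\[
W:=(I-\mathcal T\mathbb B_\gamma)^{-1}\nabla u_G\in H^1(U)
\]
is defined and smooth near $\gamma_G$. Let $w$ solve \eqref{linear} with $f=\mathbb B_\gamma W$. Then $\nabla(u_G+w)=W$ in $U$, so $u_G+w$ solves \eqref{pullback} and equals $\hat u_\gamma$. This proves the claim on $\hat u_\gamma$.

It follows that $Z_\gamma:=\nabla u_F\circ\Phi_\gamma=\nabla\hat u_\gamma P^{-1}$ depends smoothly on $\gamma$ in $H^1(U)$. In particular $\nabla u_F$ has a trace on $\pa F$, and $q[\gamma]=Q(Z_\gamma|_{\pa G})$. The trace operator $H^1(U)\to L^4(\Gamma)$ is compact and $Q:L^4\to L^2$ is a bounded quadratic map. The chain rule now gives both claims on $q$.
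\end{proof}

\section{Short-time existence and regularity}\label{sec:existence}

By \eqref{velocity}, sets $F_t$ with boundaries $\gamma_t=\gamma^{v_t}$ satisfy \eqref{flow} precisely when
\begin{equation}\label{flowv}
\dot v_t=\big(|\gamma_t'|^{-1}(R_{F_t}\circ\gamma_t)'\big)'.
\end{equation}
We call $(F_t)$ a \emph{weak solution} if its height $h_t$ is continuous in time with values in $H^2$, the function $R_{F_t}\circ\gamma_t$ is locally integrable in time with values in $L^2$, and \eqref{flowv} holds in distributions. The solutions considered in \cite{FJM} are of this kind, since $H^1(0,T;H^1)\cap L^2(0,T;H^3)\subset C^0([0,T];H^2)$.

\begin{theorem}\label{th:existence}
For every $M>0$ there are $\delta,T>0$ with the following property. If the height of $F_0$ satisfies $\|h_0\|_3\le M$ and $\|h_0\|_0\le\delta$, then \eqref{flow} has exactly one weak solution on $[0,T]$ starting from $F_0$. It satisfies
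\[
h\in H^1(0,T;H^1)\cap L^2(0,T;H^5),\qquad (R_{F_t}\circ\gamma_t)_t\in L^2(0,T;H^3),
\]
and $h\in C^\infty(\Gamma\times(0,T])$. In particular $h\in C^0([0,T];H^3)\subset C^0([0,T];C^{2,1/2})$.
\end{theorem}

The proof is given at the end of the section. We first write \eqref{flowv} as an equation in $H^{-2}$. For $\gamma$ near $\gamma_G$ in $H^2(\Gamma;\R^2)$ let $\nu=-(\gamma')^\perp/|\gamma'|$ and
\[
R[\gamma]:=-g(\nu)\frac{\gamma''\cdot\nu}{|\gamma'|^2}-q[\gamma]\in L^2,\qquad
\A[\gamma]:=-\big(|\gamma'|^{-1}R[\gamma]'\big)'\in H^{-2}.
\]
Both maps are smooth, by Lemma~\ref{lm:elastic} and because $H^1$ acts boundedly by multiplication on $L^2$ and on $H^{-1}$. Hence
\[
R(a,v):=R[\Psi(\cdot+a,v(\cdot))],\qquad\A(a,v):=\A[\Psi(\cdot+a,v(\cdot))]
\]
are smooth near the origin of $\R\times H^2$. We abbreviate $R(v):=R(0,v)$ and $\A(v):=\A(0,v)$, and write $D$ for the derivative in $v$. For small $v$, equation \eqref{flowv} reads
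\begin{equation}\label{ode}
\dot v+\A(v)=0.
\end{equation}
The curve $\Psi(\cdot+a,S_av)=S_a\gamma^v$ is a reparametrization of $\gamma^v$ and bounds the same set. Therefore
\begin{equation}\label{shift}
S_aR(v)=R(a,S_av),\qquad S_a\A(v)=\A(a,S_av).
\end{equation}

Let $B_\rho:=\{v\in H^2:\|v\|_2<\rho\}$. We always take $\rho$ so small that $R$ and $\A$ are smooth, with bounded first derivatives, on $(-2\rho,2\rho)\times B_{2\rho}$.

\begin{lemma}\label{lm:garding}
If $\rho$ is small enough, then for $v,\tilde v\in B_\rho$ and $\psi\in H^2$
\begin{align}
\la D\A(v)\psi,\psi\ra&\ge c\|\psi\|_2^2-C\|\psi\|_0^2,\label{garding}\\
\la\A(v)-\A(\tilde v),v-\tilde v\ra&\ge c\|v-\tilde v\|_2^2-C\|v-\tilde v\|_0^2.\label{monotone}
\end{align}
\end{lemma}

\begin{proof}
At $v=0$, in the direction $\psi$, the derivative of $\gamma=\gamma^v$ is $\psi\nu_G$, that of $|\gamma'|$ is $\kappa_G\psi$, and that of the angle $\theta$ of the normal is $-\psi'$. The anisotropic curvature equals $g(\nu)\theta'/|\gamma'|$. Thus, with $g=g(\nu_G)$,
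\begin{align}
DR(0)\psi&=-(g\psi')'-g\kappa_G^2\psi-Dq[\gamma_G](\psi\nu_G),\label{DR}\\
D\A(0)\psi&=-(DR(0)\psi)''+(\kappa_G\psi R(0)')'.\label{DA}
\end{align}
Since $R(0)$ is a smooth function, Lemma~\ref{lm:elastic} gives $D\A(0)\psi=(g\psi'')''+K\psi$ with $K:H^2\to H^{-2}$ compact. For each $\e>0$ we have $\|K\psi\|_{-2}\le\e\|\psi\|_2+C_\e\|\psi\|_0$, because a bounded sequence in $H^2$ that tends to zero in $L^2$ tends weakly to zero in $H^2$. As $g\ge c_0$, this proves \eqref{garding} at $v=0$. It persists for small $v$ by continuity of $D\A$. Integrating along the segment from $\tilde v$ to $v$ gives \eqref{monotone}.
\end{proof}

Fix any such $\rho$. The invariance \eqref{shift} turns \eqref{garding} into estimates of every order.

\begin{lemma}\label{lm:higher}
Let $k\ge2$. Then $\A$ is smooth from $B_\rho\cap H^{k+2}$ to $H^{k-2}$. If $v\in B_\rho\cap H^{k+2}$ and $\|v\|_3\le M$, then
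\begin{gather}
\|R(v)\|_k+\|\A(v)\|_{k-2}\le C(1+\|v\|_{k+2}),\label{tame}\\
\la\A(v),v\ra+\la\A(v)^{(k)},v^{(k)}\ra\ge c\|v\|_{k+2}^2-C,\label{coercive}
\end{gather}
with constants depending on $k$ and $M$ but not on $v$.
\end{lemma}

\begin{proof}
The curve $a\mapsto S_av$ lies in $B_\rho$ and is of class $C^k$ in $H^2$. Differentiating \eqref{shift} $k$ times at $a=0$, we obtain
\begin{equation}\label{chain}
\A(v)^{(k)}=D\A(v)v^{(k)}+\mathcal E_k(v),
\end{equation}
where $\mathcal E_k(v)$ is a fixed linear combination of the terms
\[
\pa_a^iD^j\A(0,v)\big[v^{(k_1)},\dots,v^{(k_j)}\big],\qquad i,j\ge0,\quad i+k_1+\dots+k_j=k,\quad1\le k_l\le k-1.
\]
The right side of \eqref{chain} is a smooth function of $v\in B_\rho\cap H^{k+2}$ with values in $H^{-2}$. Since $\|f\|_{-2}+\|f^{(k)}\|_{-2}$ is an equivalent norm on $H^{k-2}$, the first assertion follows.

The set $\{\|v\|_2\le\rho,\ \|v\|_3\le M\}$ is compact in $H^2$, so each $\pa_a^iD^j\A(0,\cdot)$ is bounded on it. Interpolation between $H^3$ and $H^{k+2}$ gives
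\[
\|v^{(k_l)}\|_2\le C\|v\|_{k+2}^{\frac{k_l-1}{k-1}}.
\]
In every term $\sum_l(k_l-1)\le k-2$. For $j=0$ this is trivial, for $j=1$ it holds because $k_1\le k-1$, and for $j\ge2$ because $\sum_lk_l\le k$. Hence
\[
\|\mathcal E_k(v)\|_{-2}\le C(1+\|v\|_{k+2})^{\frac{k-2}{k-1}}.
\]
This proves \eqref{tame} for $\A$. The proof for $R$ is the same, with $L^2$ in place of $H^{-2}$. Finally, by \eqref{chain}, \eqref{garding} and \eqref{inter},
\[
\la\A(v)^{(k)},v^{(k)}\ra\ge c\big(\|v\|_{k+2}^2-\rho^2\big)-C\|v\|_{k+2}^{\frac{2k}{k+2}}-C(1+\|v\|_{k+2})^{1+\frac{k-2}{k-1}}.
\]
The last two exponents are less than $2$ and $\la\A(v),v\ra$ is bounded on $B_\rho$, so Young's inequality yields \eqref{coercive}.
\end{proof}

\begin{proposition}\label{pr:local}
For every $M>0$ there are $T\in(0,1]$ and constants $C_k$ such that, if $\|v_0\|_2\le\rho/2$ and $\|v_0\|_3\le M$, then \eqref{ode} has a solution $v\in H^1(0,T;H^1)\cap L^2(0,T;H^5)$ with initial value $v_0$. It is smooth on $\Gamma\times(0,T]$, it is unique among weak solutions, and
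\begin{equation}\label{bounds}
\|v_t\|_2<\rho,\qquad\|v_t\|_3\le2M,\qquad\|v_t\|_k\le C_kt^{-k/4}\quad(k\ge2).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1} (Approximation). Let $\Pi_n$ truncate the Fourier series on each $\Gamma_i$ at order $n$. In the range of $\Pi_n$ we solve the ordinary differential equation
\[
\dot v^n+\Pi_n\A(v^n)=0,\qquad v^n_0=\Pi_nv_0.
\]
The projection $\Pi_n$ is symmetric and commutes with derivatives. So, as long as $\|v^n\|_2<\rho$ and $\|v^n\|_3<2M$, inequality \eqref{coercive} gives
\begin{equation}\label{energyk}
\frac d{dt}\|v^n\|_k^2+c\|v^n\|_{k+2}^2\le N_k\qquad(k\ge2),
\end{equation}
with constants independent of $n$. Choose $T\le1$ with $N_2T\le\rho^2/4$ and $N_3T\le M^2$. The cases $k=2,3$ show that $v^n$ exists on $[0,T]$, satisfies $\|v^n\|_2^2\le\rho^2/2$ and $\|v^n\|_3^2\le2M^2$, and is bounded in $L^2(0,T;H^5)$.

By \eqref{inter} and \eqref{energyk}, the function $y=\|v^n\|_k^2$ satisfies $\dot y+cy^{1+2/k}\le N_k$. For large $C_k$, the function $C_k^2t^{-k/2}$ is a strict supersolution on $(0,1]$ that blows up at $t=0$. Hence $\|v^n_t\|_k\le C_kt^{-k/4}$.

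\smallskip\noindent
\textbf{Step 2} (Existence). The $v^n$ take values in a compact subset of $H^2$ and are uniformly Lipschitz in time with values in $H^{-2}$. By the Arzel\`a--Ascoli theorem and \eqref{inter}, a subsequence converges in $C^0([0,T];H^2)$ to some $v$. Then $\A(v^n)\to\A(v)$ uniformly in $H^{-2}$, so $v$ solves \eqref{ode} with initial value $v_0$. It inherits \eqref{bounds} and belongs to $L^2(0,T;H^5)$. By \eqref{tame} with $k=3$, we have $\dot v\in L^2(0,T;H^1)$.

\smallskip\noindent
\textbf{Step 3} (Smoothness). By \eqref{bounds} and \eqref{inter}, $v\in C^0((0,T];H^k)$ for all $k$. If $v\in C^j((0,T];H^k)$ for all $k$, then by Lemma~\ref{lm:higher} the same is true of $\dot v=-\A(v)$. Induction on $j$ shows that $v$ is smooth for $t>0$.

\smallskip\noindent
\textbf{Step 4} (Uniqueness). Suppose that a weak solution $\tilde v$ agrees with $v$ at a time $t_0<T$. By continuity both lie in $B_\rho$ for some time after $t_0$. There they solve \eqref{ode} and are $C^1$ with values in $H^{-2}$. By \eqref{monotone}, $\frac d{dt}\|v-\tilde v\|_0^2\le C\|v-\tilde v\|_0^2$, so they continue to agree. The set of times at which they agree is closed, and uniqueness follows.
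\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:existence}}]
Let $v_0=h_0+\frac12\kappa_Gh_0^2$. Then $\|v_0\|_3$ is bounded in terms of $M$, and $\|v_0\|_2\le\rho/2$ for small $\delta$ by \eqref{inter}. We apply Proposition~\ref{pr:local}. The bound on $R_{F_t}\circ\gamma_t=R(v_t)$ is \eqref{tame} with $k=3$. The regularity of $v$ passes to $h$, since $h$ is a smooth function of $(s,v)$ and $\dot h=\dot v/(1+\kappa_Gh)$.
\end{proof}

\section{Asymptotic stability}\label{sec:stability}

In this section $G$ is a smooth strictly stable stationary set.

\begin{theorem}\label{th:stability}
Let $\alpha\in(0,1)$ and let $\sigma_1>0$ be sufficiently small. For every $M>0$ there is $\delta_0>0$ such that, if
\[
F_0\in\mathfrak h^{2,\alpha}_M(G),\qquad|F_0\Delta G|<\delta_0,\qquad\int_{\pa F_0}(\pa_\sigma R_{F_0})^2\,d\Ha^1\le M,
\]
then the following hold.
\begin{enumerate}
\item The flow \eqref{flow} starting from $F_0$ has a unique solution, defined for all $t\ge0$.
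\item There is exactly one stationary set $F_\infty\in\mathfrak h^{2,\alpha}_{\sigma_1}(G)$ with $|F_{\infty,i}|=|F_{0,i}|$ for all $i$. In particular, $F_\infty=G$ if $|F_{0,i}|=|G_i|$ for all $i$.
\item We have $\pa F_t=\{x+\tilde h_t(x)\nu_{F_\infty}(x):x\in\pa F_\infty\}$ with $\|\tilde h_t\|_{H^3(\pa F_\infty)}\le Ce^{-ct}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

In \cite{FJM} the integral of $(\pa_\sigma R_{F_0})^2$ is assumed to be small; here a bound suffices. Before the proof we identify $\pa^2J(G)$ with the linearization of $R$, and use this to remove the negative term from \eqref{monotone}.

\begin{lemma}\label{lm:hessian}
For $\psi\in\tilde H^2$ we have $\la DR(0)\psi,\psi\ra=\pa^2J(G)[\psi]$.
\end{lemma}

\begin{proof}
This is the usual shape derivative computation, cf.\ \cite{FM}. In Lemma~\ref{lm:elastic} take $\gamma=\gamma_G+\e\psi\nu_G$, so that $\Phi_\gamma=\mathrm{Id}+\e X$ with $X=\chi\,(\psi\nu_G)\circ\pi$. With all derivatives in $\e$ taken at $\e=0$, put $z:=\pa_\e\hat u_\gamma-(\nabla u_G)X\in\V\cap H^2(U)$. From $Z_\gamma=\nabla\hat u_\gamma(\nabla\Phi_\gamma)^{-1}$ we get $\pa_\e Z_\gamma=\nabla z+(X\cdot\nabla)\nabla u_G$. Thus
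\begin{equation}\label{Dq}
Dq[\gamma_G](\psi\nu_G)=\C\nabla u_G:\nabla z+\psi\,\pa_{\nu_G}\big(Q(E(u_G))\big).
\end{equation}
Let $\zeta\in H^1(\Om;\R^2)$ vanish on $\pa_D\Om$ and be smooth in $\mathcal N$. The equilibrium equation gives $\int_{\Om_G}\C Z_\gamma:(\nabla\zeta\circ\Phi_\gamma)\det\nabla\Phi_\gamma\,dx=0$. Differentiating in $\e$,
\[
\int_{\Om_G}\C\nabla z:\nabla\zeta+\Div\big((\C\nabla u_G:\nabla\zeta)X\big)\,dx=0.
\]
The outer normal of $\Om_G$ on $\pa G$ is $-\nu_G$, and $\C E(u_G)\nu_G=0$. Therefore
\[
\int_{\Om_G}\C\nabla z:\nabla\zeta\,dx=\int_\Gamma\psi\,\C\nabla u_G:\nabla\zeta\,ds=-\int_\Gamma\Div_\tau(\psi\,\C E(u_G))\cdot\zeta\,ds.
\]
By density the first and last terms agree for all $\zeta\in\V$, so $z=u_\psi$ by \eqref{upsi}. The second equality is an integration by parts on $\Gamma$ and holds for every $\zeta\in H^2(U)$. Taking $\zeta=z$ gives $\int_\Gamma\psi\,\C\nabla u_G:\nabla z\,ds=2\int_{\Om_G}Q(E(u_\psi))\,dx$. The lemma now follows from \eqref{Dq} and \eqref{DR}.
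\end{proof}

For $\psi\in\tilde H^0$ let $\Lambda\psi\in\tilde H^2$ solve $-(\Lambda\psi)''=\psi$. The operator $\Lambda$ is bounded, symmetric and nonnegative on $\tilde H^0$.

\begin{proposition}\label{pr:contraction}
There is $\lambda>0$ such that, for $L:=I+\lambda\Lambda$ and all small $\rho$,
\begin{equation}\label{strong}
\la\A(v)-\A(\tilde v),L(v-\tilde v)\ra\ge c\|v-\tilde v\|_2^2\qquad\text{if }v,\tilde v\in B_\rho\text{ and }v-\tilde v\in\tilde H^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\in\tilde H^2$. Since $R(0)'=0$, formula \eqref{DA} and Lemma~\ref{lm:hessian} give $\la D\A(0)\psi,\Lambda\psi\ra=\pa^2J(G)[\psi]$. Hence, with the constants of \eqref{garding},
\[
\la D\A(0)\psi,L\psi\ra\ge c\|\psi\|_2^2-C\|\psi\|_0^2+\lambda\,\pa^2J(G)[\psi].
\]
For some $\lambda$ the right side is at least $\frac c2\|\psi\|_2^2$ for all $\psi\in\tilde H^2$. Otherwise there are $\psi_n\in\tilde H^2$ with
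\[
\|\psi_n\|_0=1,\qquad\tfrac c2\|\psi_n\|_2^2+n\,\pa^2J(G)[\psi_n]<C.
\]
A subsequence converges weakly in $H^2$ and strongly in $L^2$ to some $\psi\in\tilde H^2\setminus\{0\}$. Then $\pa^2J(G)[\psi]=\lim\la DR(0)\psi_n,\psi_n\ra=0$, contrary to strict stability.

By continuity, $\la D\A(v)\psi,L\psi\ra\ge\frac c4\|\psi\|_2^2$ for all small $v\in H^2$. Integration along a segment gives \eqref{strong}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:stability}}]
Fix $\rho$ so that Lemma~\ref{lm:garding} and Proposition~\ref{pr:contraction} hold. Let $\sigma_1$ be so small that every set in $\mathfrak h^{2,\alpha}_{\sigma_1}(G)$ corresponds to some $v\in B_\rho$. On $\tilde H^0$ we use the norm $\|\psi\|_*:=\la\psi,L\psi\ra^{1/2}$, which is equivalent to $\|\psi\|_0$. The constants below do not depend on $\delta_0$ or on $F_0$.

\smallskip\noindent
\textbf{Step 1} (The initial datum). By \eqref{area} and the compactness of the embedding $C^{2,\alpha}\subset H^2$, we can make $\|v_0\|_2$ as small as we wish by decreasing $\delta_0$. The hypothesis on $R_{F_0}$ gives $\|\A(v_0)\|_{-1}\le C$. By \eqref{shift}, for small $a$,
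\[
\A(S_av_0)-\A(v_0)=\big(\A(0,S_av_0)-\A(a,S_av_0)\big)+\big(S_a\A(v_0)-\A(v_0)\big),
\]
and both terms on the right are bounded by $C|a|$ in $H^{-2}$. Also $\|S_av_0-v_0\|_0\le C|a|$. So \eqref{monotone} yields $\|S_av_0-v_0\|_2\le C|a|$. This means that $\|v_0\|_3\le M'$ for a constant $M'$. Let $T$ be the time given by Proposition~\ref{pr:local} for $M'$.

\smallskip\noindent
\textbf{Step 2} (Global existence). Let $\bar v$ be equal on each $\Gamma_i$ to the mean of $v_0$ there. Then $\|\bar v\|_2\le\|v_0\|_0$, and $\|\A(\bar v)\|_{-2}\le C\|v_0\|_0$ because $\A(0)=0$. Equation \eqref{flowv} preserves the means, so $\psi:=v_t-\bar v\in\tilde H^2$. As long as the solution stays in $B_\rho$, \eqref{strong} gives
\[
\frac12\frac d{dt}\|\psi\|_*^2=-\la\A(v_t),L\psi\ra\le-c\|\psi\|_2^2+C\|v_0\|_0\|\psi\|_2\le-c\|\psi\|_*^2+C\|v_0\|_0^2.
\]
Consequently, with $C$ independent of $t$,
\begin{equation}\label{small}
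\|v_t\|_0\le C\|v_0\|_0.
\end{equation}

Put $t_n=nT/2$. Suppose that the solution exists in $B_\rho$ up to time $t_n$, and that
\begin{equation}\label{restart}
\|v_{t_n}\|_2\le\rho/2,\qquad\|v_{t_n}\|_3\le M'.
\end{equation}
This is true for $n=0$ by Step~1. Proposition~\ref{pr:local} continues the solution in $B_\rho$ up to $t_{n+2}$, and bounds each of its $H^k$ norms on $[t_{n+1},t_{n+2}]$ independently of $n$. Interpolating between \eqref{small} and the $H^4$ bound, we get $\|v_{t_{n+1}}\|_3\le C\|v_0\|_0^{1/4}$. So \eqref{restart} holds at $t_{n+1}$ if $\delta_0$ is small, independently of $n$. By induction the solution is global and stays in $B_\rho$, and
\begin{equation}\label{uniform}
\sup_{t\ge0}\|v_t\|_3\le2M',\qquad\sup_{t\ge T/2}\|v_t\|_k\le C(k)\quad\text{for every }k.
\end{equation}
This proves (1).

\smallskip\noindent
\textbf{Step 3} (Convergence). For $r>0$ the difference $\psi:=v_{t+r}-v_t$ lies in $\tilde H^2$, so \eqref{strong} gives $\frac d{dt}\|\psi\|_*^2\le-c\|\psi\|_*^2$. Together with \eqref{small}, this yields
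\[
\|v_{t+r}-v_t\|_0\le Ce^{-ct}\|v_0\|_0\qquad\text{for all }t,r\ge0.
\]
Thus $v_t$ converges exponentially in $L^2$ to some $v_\infty$. By \eqref{uniform} and \eqref{inter}, $v_\infty$ is smooth, the convergence holds in every $H^k$, and
\begin{equation}\label{decay}
\|v_t-v_\infty\|_3\le Ce^{-ct}\qquad\text{for all }t\ge0.
\end{equation}
By \eqref{small}, \eqref{uniform} and \eqref{inter}, the quantities $\sup_t\|v_t\|_2$ and $\|v_\infty\|_k$, for any fixed $k$, tend to zero with $\delta_0$. In particular, for small $\delta_0$, the function $v_\infty$ describes a set $F_\infty\in\mathfrak h^{2,\alpha}_{\sigma_1}(G)$. It has the same means as $v_0$, so $|F_{\infty,i}|=|F_{0,i}|$ by \eqref{area}.

By \eqref{ode}, $\A(v_\infty)=\lim_{t\to\infty}(v_t-v_{t+1})=0$. Testing with $R(v_\infty)$ gives $R(v_\infty)'=0$, so $F_\infty$ is stationary. Any stationary set in $\mathfrak h^{2,\alpha}_{\sigma_1}(G)$ with the same areas corresponds to some $\tilde v\in B_\rho$ with $\A(\tilde v)=0$ and $\tilde v-v_\infty\in\tilde H^2$. Then $\tilde v=v_\infty$ by \eqref{strong}. This proves (2).

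\smallskip\noindent
\textbf{Step 4} (Change of reference curve). Let $d_\infty$ be the signed distance from $\pa F_\infty$ and $\pi_\infty$ the projection onto it. For small $\delta_0$ they are smooth in a fixed neighborhood of $\pa G$ containing all the curves $\pa F_t$. The maps $p_t:=\pi_\infty\circ\gamma^{v_t}$ are $C^1$-close to $\gamma^{v_\infty}$ and bounded in $H^3$, uniformly in $t$. Hence they are diffeomorphisms of $\Gamma$ onto $\pa F_\infty$ with $|p_t'|\ge1/2$. So $\pa F_t$ is a normal graph over $\pa F_\infty$, and its height satisfies
\[
\tilde h_t\circ p_t=d_\infty(\Psi(\cdot,v_t))-d_\infty(\Psi(\cdot,v_\infty)).
\]
The right side is the product of $v_t-v_\infty$ and a function bounded in $H^3$. The chain rule gives $\|\tilde h_t\|_{H^3(\pa F_\infty)}\le C\|v_t-v_\infty\|_3$, and (3) follows from \eqref{decay}.
\end{proof}

\end{document}
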